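# The nonlinear rate equation for the charge in a resonant quantum well, uniformly in time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a quantum well in a one-dimensional semiclassical island, fed by two reservoirs. The potential depends on a slow external drive and, self-consistently, on the charge in the well. For the self-adjoint Schrödinger dynamics we prove that this charge obeys a scalar nonlinear rate equation, with exponentially small errors, for all times. This justifies the reduced dynamics that Presilla and Sjöstrand derived heuristically. In the linear case it strengthens the theorem of Faraj, Mantile and Nier.

## 1. Previous results and what is new

Jona-Lasinio, Presilla and Sjöstrand [9, 13] modelled a resonant tunnelling diode by a Hamiltonian $H+A(t)W(x)$, where $A(t)$ is the charge in the well. They obtained a scalar equation for $A$ [13, (9.7)]. Their derivation is explicitly non-rigorous and assumes that $A$ varies slowly. The stationary Schrödinger–Poisson problem was analysed rigorously in [2].

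Faraj, Mantile and Nier [6] conjectured that the nonlinear dynamics follows the resonant states, and treated the linear model
$$-h^2\Delta_{\theta_0}+V_01_{(a,b)}+h\alpha(t)\delta_c .$$
Here $\Delta_{\theta_0}$ carries the artificial, non-self-adjoint interface conditions of [7], with $\theta_0=ih^{N_0}$. Their Theorem 2.1 gives a rate equation over a bounded number of lifetimes, with error $O(h^{N_0})$. It assumes that $\alpha$ is smooth, non-degenerate and varies by $O(h)$. The incoming distribution must be analytic near the resonance, and the well must be off centre.

Mantile [11] states a comparison between the modified and physical linear dynamics for bounded positive potentials, with polynomial error. Hitrik, Mantile and Sjöstrand [8] avoid the modification. They approximate the linear evolution of a resonant state to order $\varepsilon^N$ for times $\varepsilon^{-N}$, where $\ln\varepsilon\asymp-1/h$. The nonlinear problem is their motivation, and they leave it open. Other linear adiabatic results are in [1, 5, 10, 12]. Cornean and Marcelli [3] treat self-consistent transport in a lattice model with weak interaction, and list strong self-interaction as open.

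The following results are new.

1. **The nonlinear problem.** We derive the rate equation when the charge changes the potential by $O(1)$. Such feedback can change the lifetime by exponentially large factors. Slow variation of the charge is proved, not assumed.
2. **All times.** The estimate holds for every $t\ge0$. It gives long-time trapping near stable charges, and hysteresis, for the Schrödinger dynamics itself.
3. **The linear model of [6].** We remove the interface conditions and make the error exponentially small. We allow Lipschitz drives of size $O(1)$ at any exponentially small speed, Lipschitz distributions in both leads, and any position of the well. We also allow a bias and non-flat barriers.

We treat one resonant level and time-independent lead potentials. As in [13], the potential depends on the total charge in the well. The Poisson equation with the pointwise density as source is not treated.

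The decomposition into a localized mode and radiation follows time-dependent resonance theory [14]. The main additional steps are a duality estimate for the correlation between the level and the reservoirs, and a two-scale continuity argument for the charge.

## 2. Setting and results

Fix $a<c<b$, and put $I=[a,b]$, $a_1=a$, $a_2=b$. Lead 1 is $\{x<a\}$ and lead 2 is $\{x>b\}$. Also fix:

- real numbers $V_1,V_2<\Lambda$ and positive numbers $\kappa,K,\nu_1$;
- a probability measure $\mu_0$ on $[-1,1]$;
- a measurable $0\le\chi\le1$, compactly supported in $(a,b)$ and equal to $1$ near $c$.

Constants depend only on these data. All other objects may depend on $h$.

Define $\mu_h$ by $\int f\,d\mu_h=h\int f(c+hx)\,d\mu_0(x)$. For $y=(V,\alpha)\in C(I;\mathbb R)\times\mathbb R$, put $|y|=\|V\|_\infty+|\alpha|$ and
$$H(y)=-h^2\partial_x^2+V_11_{x<a}+V1_I+V_21_{x>b}+\alpha\mu_h .$$
Thus $\mu_0=\delta_0$ gives the well $h\alpha\delta_c$, and a uniform $\mu_0$ gives a rectangular well.

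**(A1)** $\mathcal Y$ is a closed convex set of pairs $(V,\alpha)$ with the following properties.

- $\|V\|_\infty+\|V'\|_\infty+|\alpha|\le K$ and $V\ge\Lambda+2\kappa^2$.
- $V$ is unimodal: its superlevel sets are intervals.
- $\alpha<0$, and $-\partial_x^2+\alpha\mu_0$ has exactly one negative eigenvalue $-e_\alpha$.
- $V(c)-e_\alpha\le\Lambda$.

**(A2)** The distributions $g_1,g_2:\mathbb R\to[0,K]$ vanish on $[\Lambda,\infty)$ and have Lipschitz constants at most $h^{-K}$. Put $g_*=\max_j\|g_j\|_\infty$.

**(A3)** The map $F:\mathbb R^2\to\mathcal Y$ satisfies $F(t,\cdot)=F(0,\cdot)$ for $t\le0$, and
$$|F(t,s)-F(t',s')|\le K|s-s'|+\Big|\int_{t'}^t\varepsilon\Big| .$$
Here $\varepsilon$ is a Lipschitz function with $0\le\varepsilon\le e^{-\nu_1/h}$ and $|\dot\varepsilon|\le\varepsilon^2$. It may be constant.

These assumptions cover the zero-temperature, one-level model of [13] at fixed bias, in the scaling of [8, §1], provided the level and the Fermi energy stay below the barrier. There $F(t,s)=(V_t+sW,\alpha)$, truncated for $s$ outside a neighbourhood of $[0,g_*]$ in $[0,\infty)$. By Theorem 1 the truncation is never active.

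For $\operatorname{Im}\lambda\ge0$, let $k_j(\lambda)=\sqrt{\lambda-V_j}$ lie in the closed first quadrant. Fix $y_0\in\mathcal Y$. For $\xi=(j,\lambda)$ with $V_j<\lambda<\Lambda$, let $\psi_\xi$ be the scattering state of $H(y_0)$ at energy $\lambda$, incoming from lead $j$ with amplitude of modulus $(4\pi hk_j)^{-1/2}$. We study
$$
\begin{gathered}
i\partial_tu_\xi=H(y(t))u_\xi,\qquad u_\xi(0)=\psi_\xi,\qquad y(t)=F(t,A(t)),\\
A(t)=\sum_j\int_{V_j}^\Lambda g_j(\lambda)\int\chi\,|u_{j,\lambda}(t,x)|^2\,dx\,d\lambda .
\end{gathered}\tag{2.1}
$$
Solutions have continuous $y$ and $u_\xi-e^{-i\lambda t}\psi_\xi\in C_tL^2\cap L^4_{t,\rm loc}C_0$. We call $y_0$ *self-consistent* if $y_0=F(0,A(0))$.

### The rates

Let $E(y)$ be the lowest eigenvalue of $H(y)$ on $I$ with Dirichlet conditions. Let $\phi_y\ge0$ be its normalized eigenfunction, extended by zero. Put
$$w_j(y)=h^2|\phi_y'(a_j)|,\qquad \omega=w_1^2+w_2^2 .$$
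For $\lambda\le\Lambda+\kappa^2$, let $\vartheta_1$ solve $h^2\vartheta''=(V-\lambda)\vartheta$ on $[a,c-h]$, with $\vartheta_1(a)=1$ and $\vartheta_1(c-h)=0$. Define $\vartheta_2$ symmetrically on $[c+h,b]$. Extend both by zero to $I$, and set $m_j(\lambda)=h|\vartheta_j'(a_j)|$. Define
$$\gamma_j(y)=\frac{2w_j^2\operatorname{Re}k_j(E)}{h\,|m_j(E)-ik_j(E)|^2},\qquad \gamma=\gamma_1+\gamma_2,$$
$$Q(t,s)=-\sum_{j=1}^2\gamma_j(y)\big(s-g_j(E(y))\big)\Big|_{y=F(t,s)} .$$

**Theorem 1.** Assume (A1)–(A3). There are $\nu,h_0>0$ such that the following holds for $h<h_0$. A self-consistent $y_0$ exists. For each such $y_0$, problem (2.1) has a unique global solution. There is a $C^1$ function $p$ with values in $[0,g_*]$ such that, **for all $t\ge0$**,
$$|A(t)-p(t)|\le e^{-\nu/h},\tag{2.2}$$
$$|\dot p(t)-Q(t,p(t))|\le e^{-\nu/h}\big[\omega(F(t,p(t)))+\varepsilon(t)\big].\tag{2.3}$$
Moreover $|Q(0,p(0))|\le e^{-\nu/h}\omega(F(0,p(0)))$.

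The level may cross the band edges $V_j$. Suppose it stays above them:
$$E\ge\max(V_1,V_2)+\kappa^2\quad\text{on }\mathcal Y.\tag{O}$$
Then $\gamma_j\asymp w_j^2/h$ by Lemma 5 below. So the error in (2.3) is exponentially small relative to the *instantaneous* rate $\gamma+\varepsilon$.

Put $\omega_*=\inf_{\mathcal Y}\omega$ and $N(t)=\int_0^t(\varepsilon-\omega_*)_+$. Lemma 3 gives $\omega_*\ge e^{-C/h}$. If a drive of speed $\varepsilon_0$ stops at time $T/\varepsilon_0$, one can take $1/\varepsilon(t)=1/\varepsilon_0+(t-T/\varepsilon_0)_+$. Then $N(\infty)\le T+C/h$.

**Corollary 2.**

(a) *Linear case.* Assume (O), and let $F$ be independent of $s$. Let $\dot s=Q(t,s)$ and $Q(0,s(0))=0$. Then, for all $t\geq0$,
$$|A(t)-s(t)|\le Ce^{-\nu/h}(1+N(t)).$$

(b) *Feedback of size $h$.* Assume (O), $\operatorname{Lip}_sF\le Kh$ and $\operatorname{Lip}g_j\le K/h$. Let $\dot s=Q(t,s)$ and $s(0)=A(0)$. The same bound holds with the extra factor $\exp\big(C\int_0^t\gamma(F(t',0))\,dt'\big)$.

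(c) *Arbitrary feedback.* Suppose $\varepsilon(t)\le\omega_*$ for large $t$. Let $s_1<s_2\le s_3<s_4$, and suppose that for $t\ge t_1\ge0$
$$\frac{Q(t,s)}{\omega(F(t,s))}\ge3e^{-\nu/h}\ \text{ on }[s_1,s_2],\qquad \frac{Q(t,s)}{\omega(F(t,s))}\le-3e^{-\nu/h}\ \text{ on }[s_3,s_4].$$
Suppose $s_2$, $s_3$ and $A(t_1)$ lie in $[s_1+d,s_4-d]$, where $d=e^{-\nu/h}(2+N(\infty))$. Then $\operatorname{dist}(A(t),[s_2,s_3])\le e^{-\nu/h}$ for all large $t$.

**The model of [6].** Take $V\equiv V_0$, $V_j=0$, $\mu_0=\delta_0$, $g_1(\lambda)=g(\sqrt\lambda)$ and $g_2=0$. Let $\alpha$ range over a compact subinterval of $(-2\sqrt{V_0},0)$, and put $\lambda_t=V_0-\alpha(t)^2/4$. On each side of $c$, $\phi$ is a hyperbolic sine. Up to exponentially small relative errors this gives $E=\lambda_t$, $m_j=|\alpha|/2$ and
$$\gamma_j=V_0^{-1}|\alpha|^3\sqrt{\lambda_t}\,e^{-|\alpha||c-a_j|/h}.$$
The equation in (a) becomes
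$$\dot s=-(\gamma_1+\gamma_2)s+\gamma_1\,g(\sqrt{\lambda_t}).$$
This includes the critical case $c-a=b-c$. The factor $|\alpha_t/\alpha_0|^3=1+O(h)$ and the correction $\mathcal J$ of [6] do not occur in the self-adjoint dynamics.

## 3. Stationary estimates

We write $f\lesssim g$, or $f=\tilde O(g)$, if for every $\beta>0$ we have $|f|\le e^{\beta/h}g$ for $h<h_\beta$, uniformly in all other variables. Constants and powers of $h$ are absorbed in this notation.

Let $\mu=dx+\mu_h+\delta_a+\delta_b$ on $I$. Put $X=L^2(I,\mu)$, and identify $X^*$ with the measures $f\,d\mu$, $f\in X$. The maps $C(I)\to X$ and $X^*\to\mathcal M(I)$ are uniformly bounded, and
$$\|H(y)-H(y')\|_{X\to X^*}\le|y-y'|.$$
The bracket $\langle\cdot,\cdot\rangle$ is the $L^2(dx)$ product, antilinear in its first argument and extended to measures.

**Lemma 3.** For $y\in\mathcal Y$ and small $h$, the following hold with $\phi=\phi_y$.

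(a) $-C\le E\le\Lambda+\kappa^2$, $\ \phi\le Ch^{-1/2}e^{-\kappa|x-c|/h}$, and $e^{-C/h}\le w_j\le e^{-1/(Ch)}$.

(b) The derivatives in a direction $\dot y$ satisfy
$$|\dot E|\le C|\dot y|,\qquad|\dot\phi|\le Ch^{-1}|\dot y|\,\phi,\qquad|\dot w_j|\le Ch^{-1}|\dot y|\,w_j .$$

(c) For $u\in H^1(I)$,
$$h^2\|u'\|_2^2+\alpha\int|u|^2d\mu_h\ge-C|\langle\phi,u\rangle|^2-Ch\|u\|_2^2 .$$

*Proof.* (a) Choose fixed smooth $\zeta_1,\zeta_2\ge0$ with $\zeta_1^2+\zeta_2^2=1$, $\zeta_1\in C_c^\infty(a,b)$, and $\zeta_1=1$ near $c$. Let $\phi^0>0$ be the normalized ground state of $-h^2\partial^2+\alpha\mu_h$ on $\mathbb R$. It decays exponentially on the scale $h$, since $2\kappa^2\le e_\alpha\le C$. The trial function $\zeta_1\phi^0$ gives the upper bound in
$$\min V-e_\alpha\le E\le V(c)-e_\alpha+Ch.\tag{3.1}$$
Hence $\kappa^2\le V-E\le C$.

On $(a,c-h)$ the function $f=h\phi'-\kappa\phi$ satisfies $hf'\ge-\kappa f$ and $f(a)>0$. So $h\phi'\ge\kappa\phi$ there, and symmetrically on the right. Also $h^2\phi''\le C\phi$ on $(a,b)$. Comparison with hyperbolic sines vanishing at $c\pm2h$ shows that all values of $\phi$ on $[c-h,c+h]$ are comparable. Therefore $\phi(c)\le Ch^{-1/2}$, and
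$$\phi(x')\le Ce^{-\kappa|x-x'|/h}\phi(x)\quad\text{whenever $x$ lies between $x'$ and $c$.}\tag{3.2}$$
This gives the bound on $\phi$. Convexity of $\phi$ outside the well then gives the upper bound on $w_j$. For the lower bound, Gronwall's inequality from $a_j$ gives $\max\phi\le e^{C/h}w_j$, while $\max\phi\ge|I|^{-1/2}$.

(b) The eigenvalue is simple, so $E$ and $\phi$ depend smoothly on $y$. We have $\dot E=\int\phi^2(\dot V dx+\dot\alpha\,d\mu_h)=O(|\dot y|)$. The quotient $\ell=\dot\phi/\phi$ satisfies
$$h^2(\phi^2\ell')'=(\dot V+\dot\alpha\mu_h-\dot E)\phi^2,$$
and $\phi^2\ell'$ vanishes at $a$ and $b$. Integrate from $a$ if $x<c$, and from $b$ if $x>c$. By (3.2), $h^2\phi^2|\ell'|\le Ch|\dot y|\phi^2$. Since $\int\ell\phi^2=0$, $\ell$ has a zero. Thus $|\ell|\le C|\dot y|/h$. Letting $x\to a_j$ gives the bound on $\dot w_j$.

(c) By (A1), $-h^2\partial^2+\alpha\mu_h\ge-e_\alpha|\phi^0\rangle\langle\phi^0|$. The IMS localization formula gives
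$$h^2\|u'\|_2^2+\alpha\int|u|^2d\mu_h\ge-e_\alpha|\langle\zeta_1\phi^0,u\rangle|^2-Ch^2\|u\|_2^2 .$$
For $u=\phi$ the left side is $E-\int V\phi^2\le-e_\alpha+Ch$, by (3.1) and (a). Hence $\|\phi-\zeta_1\phi^0\|_2^2\le Ch$, and (c) follows. ∎

On the whole line,
$$(H(y)-E)\phi_y=w_y:=-w_1\delta_a-w_2\delta_b,\qquad\|w_y\|_{X^*}^2=\omega(y).$$
We damp the resonant mode by setting $P_y=|\phi_y\rangle\langle\phi_y|$ and $L_y=H(y)-iP_y$. This is only an auxiliary operator: the dynamics (2.1) is not changed. The outgoing problem for $L_y-\lambda$ is given on $H^1(I)$ by the form
$$\mathfrak q_\lambda[u]=\int_I\big(h^2|u'|^2+(V-\lambda)|u|^2\big)+\alpha\int|u|^2d\mu_h-ih\sum_jk_j|u(a_j)|^2-i|\langle\phi,u\rangle|^2 .$$

**Lemma 4.** For $\operatorname{Im}\lambda\ge0$ this problem has an inverse $R_y(\lambda):\mathcal M(I)\to C(I)$ with a continuous symmetric kernel. The inverse is holomorphic in the open half-plane, and bounded and continuous in its closure. For real $\lambda$,
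$$\|R_y(\lambda)\|\lesssim\langle\lambda\rangle^{-1/2},\qquad
\|\partial_\lambda R_y(\lambda)\|\lesssim\langle\lambda\rangle^{-1}\Big(1+\sum_j|\lambda-V_j|^{-1/2}\Big),\tag{3.3}$$
and $\|R_y(\lambda)-R_{y'}(\lambda)\|\lesssim|y-y'|$. The same bounds hold in the Hilbert–Schmidt norm $X^*\to X$.

*Proof.* The free outgoing kernel is $i(2hk)^{-1}e^{ik|x-x'|/h}$, with $k=\sqrt\lambda$. Our problem differs from the free one by an $O(1)$ operator $C(I)\to\mathcal M(I)$. For $|\lambda|\ge Ch^{-2}$, a Neumann series therefore gives the inverse, with norm at most $(h|k|)^{-1}$.

Now let $\lambda$ be real with $|\lambda|\le Ch^{-2}$. Let $u$ solve the problem with a source $f$, $\|f\|_{\mathcal M}\le1$, and put $M=1+\|u\|_\infty$. Since $|\mathfrak q_\lambda[u]|\le M$,
$$h\sum_j\operatorname{Re}k_j\,|u(a_j)|^2+|\langle\phi,u\rangle|^2\le M,\tag{3.4}$$
$$h^2\|u'\|_2^2+\alpha\int|u|^2d\mu_h+\int_I(V-\lambda)|u|^2\le M.\tag{3.5}$$

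Fix $0<\beta<\kappa^2$, and let $Z=\{x\in I:V(x)\le\lambda+\beta\}$. If $Z\neq\emptyset$ then $k_j\ge\kappa$, so (3.4) bounds the Cauchy data of $u$ at $a^-$ and $b^+$ by $h^{-C}\sqrt M$. By unimodality, every point of $Z$ is joined to $a$ or $b$ within $Z$.

We propagate these data with a pointwise energy function, as is common in one dimension (see for example [4]). Put $m=\max(\lambda-V,\beta)$ and $Y=(\sqrt m\,u,hu')$. The first-order system for $Y$ is a rotation plus a remainder. Since $0\le m+V-\lambda\le2\beta$ on $Z$, moving inward gives
$$d|Y|\le|Y|\Big[\Big(\frac K{2\beta}+\frac{2\sqrt\beta}h\Big)dx+\frac{K\,d\mu_h}{h\sqrt\beta}\Big]+\frac1h\,d\big|f+i\phi\langle\phi,u\rangle\big| .$$
The mass of $\mu_h$ is $h$. Gronwall's inequality gives
$$\sup_Z|u|^2\le C_\beta h^{-C}e^{C\sqrt\beta/h}M .$$
By (3.4), (3.5) and Lemma 3(c),
$$(\beta-Ch)\|u\|_2^2\le CM+Ch^{-2}\sup_Z|u|^2,$$
where the last term is absent if $Z=\emptyset$. Also $K\int|u|^2d\mu_h\le\frac12h^2\|u'\|_2^2+C\|u\|_2^2$, so (3.5) bounds $\|u'\|_2$. Sobolev's inequality now gives $M^2\le C_\beta h^{-C}e^{C\sqrt\beta/h}M$. Since $\beta$ is arbitrary, $M\lesssim1$.

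This also proves injectivity for real $\lambda$. For $\operatorname{Im}\lambda>0$, injectivity follows from $\operatorname{Im}\mathfrak q_\lambda$. The Fredholm alternative gives existence, continuity and holomorphy. The kernel is symmetric because $\phi$ is real. The remaining bounds follow from the resolvent identity in $y$, with Lemma 3(b), and from
$$R(\lambda)-R(\lambda')=R(\lambda)\Big[\lambda-\lambda'+ih\sum_j\big(k_j(\lambda)-k_j(\lambda')\big)\delta_{a_j}\Big]R(\lambda').\tag{3.6}$$
Finally, a pointwise bound on a kernel bounds its Hilbert–Schmidt norm, since $\mu(I)\le C$. ∎

**Lemma 5.** For $-C\le\lambda\le\Lambda+\kappa^2$ we have $0\le\vartheta_j\le e^{-\kappa|x-a_j|/h}$ and $\kappa\le m_j\le C$. The number $m_j$ is uniformly Lipschitz in $(y,\lambda)$. Uniformly on $I$,
$$R_y(\lambda)\delta_{a_j}=\frac{\vartheta_j}{h(m_j-ik_j)}+O(e^{-1/(Ch)}).\tag{3.7}$$

*Proof.* The maximum principle gives the bound on $\vartheta_j$, and hence $m_j\ge\kappa$. The number $hm_j$ is the minimum of $\int h^2|\vartheta'|^2+(V-\lambda)|\vartheta|^2$ under the boundary conditions defining $\vartheta_j$. This gives the upper bound and the Lipschitz bound.

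Apply the operator of $\mathfrak q_\lambda$ to $\vartheta_j$. The result is $h(m_j-ik_j)\delta_{a_j}$, plus an atom at $c\mp h$, plus $-i\phi\langle\phi,\vartheta_j\rangle$. The last two terms are exponentially small, by convexity of $\vartheta_j$ and Lemma 3(a). Now use Lemma 4 and $|m_j-ik_j|\ge\kappa$. ∎

In particular,
$$\gamma_j\lesssim\omega,\qquad|\gamma_j(y)-\gamma_j(y')|\lesssim\omega(y)|y-y'|^{1/2}\quad\text{for }|y-y'|\le h.\tag{3.8}$$

**Lemma 6.** Let $\Phi$ be a locally absolutely continuous function on $\mathbb R$, with values in a Hilbert space, obeying the two bounds (3.3). Then its Fourier transform $G$ satisfies
$$\int\|G(\tau)\|\,d\tau\lesssim1,\qquad\int\|G(\tau)\|\min(1,\theta|\tau|)\,d\tau\lesssim\sqrt\theta\quad(e^{-C/h}\le\theta\le1).\tag{3.9}$$

*Proof.* We use Bernstein's dyadic argument. First,
$$\|\Phi(\cdot+s)-\Phi\|_{L^2}\lesssim\min(s,1)\,(1+|\log s|)^{1/2}\qquad(s>0).$$
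For $s\le1$, the difference is $\tilde O(\sqrt s)$ within distance $2s$ of $V_1,V_2$, and we use the derivative bound elsewhere. For $s\ge1$, we use the first bound in (3.3) on $|\lambda|\le Cs^2$ and the second outside.

Plancherel's theorem with $s=1/T$, followed by Cauchy–Schwarz, gives
$$\int_{T\le|\tau|\le2T}\|G\|\lesssim\min(T^{1/2},T^{-1/2})\,(1+|\log T|)^{1/2}.$$
Sum over dyadic $T$, using $|\log\theta|\le C/h$. There is no singular part at $\tau=0$, because $\Phi\to0$ at infinity. ∎

By Lemmas 4 and 6 and the Paley–Wiener theorem,
$$R_y(\lambda)=i\int_0^\infty e^{i\lambda\tau}U_y(\tau)\,d\tau,$$
where $U_y(\tau):X^*\to X$ satisfies (3.9). By (A2), so do the $X$-valued kernels
$$G_{j,y}(\tau)=\frac h\pi\int e^{-i\lambda\tau}g_j(\lambda)\operatorname{Re}k_j(\lambda)\,R_y(\lambda)\delta_{a_j}\,d\lambda .$$

**Small parameters.** Put $\eta=e^{-\nu_0/h}$ and $\delta=\eta^3$. Choose $\nu_0>0$ so small that, for small $h$, each of the following is at most $\delta$:

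- $\sqrt{\omega+\varepsilon}$;
- $\|(1-\chi)^{1/2}\phi_y\|_2$;
- the remainder in (3.7);
- $\sup_{\operatorname{supp}\chi}|R_y(\lambda)\delta_{a_j}|$, for $V_j\le\lambda\le\Lambda$.

With $w=w_y$, formula (3.7) gives
$$2h\operatorname{Re}k_j(E)\,|(R_y(E)w)(a_j)|^2=\gamma_j+\tilde O(\delta\omega).\tag{3.10}$$
Test the equation for $u=R_y(E)w$ against $\phi$. This gives $i\langle\phi,u\rangle=\langle w,u\rangle=\tilde O(\omega)$. Taking the imaginary part of $\mathfrak q_E[u]=\langle u,w\rangle$ and using (3.10), we obtain
$$2\operatorname{Im}\langle w,R_y(E)w\rangle=\gamma+\tilde O(\delta\omega).\tag{3.11}$$

## 4. The evolution problem

In this section $h$ is fixed.

**Linear theory.** We use the standard Strichartz construction [15]. In one dimension it works with finite measures in place of $L^1$, because the free propagator maps measures to bounded continuous functions with norm $O(|t|^{-1/2})$. For a continuous path $y$, data in $L^2$, and $S\in L^{4/3}_{\rm loc}(\mathcal M(I))$, the equation $i\dot u=H(y(t))u+S$ has a unique solution in $C_tL^2\cap L^4_{t,\rm loc}C_0$. Scalar products of solutions can be differentiated as usual, by mollification. In particular, the propagator is unitary.

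Fix $y_*\in\mathcal Y$. Suppose $i\dot r=L_{y_*}r+S$ with $S\in L^4_{\rm loc}(X^*)$, and suppose $\|r\|_2+\|S\|_{X^*}$ decays exponentially as $t\to-\infty$. Then
$$r(t)|_I=-i\int_0^\infty U_{y_*}(\tau)S(t-\tau)\,d\tau.\tag{4.1}$$
To see this, assume by causality that $S=0$ for large $t$. Then $r$ is bounded in $L^2$, since $L_{y_*}$ is dissipative. The Fourier–Laplace transform for small $\operatorname{Im}\lambda>0$ gives $\hat r|_I=-R_{y_*}(\lambda)\hat S$, which is (4.1).

In particular, let $i\dot d=H(y(t))d+S$, with $d=S=0$ for $t<0$ and $S$ locally bounded in $X^*$. Then $d|_I$ solves the Volterra equation
$$d=-iU_{y_0}*\big[(H(y)-L_{y_0})d+S\big],$$
whose kernel is integrable. So $d|_I$ is continuous in $X$, and
$$\sup_{[0,T]}e^{-\ell t}\|d\|_X\le o(1)\sup_{[0,T]}e^{-\ell t}\|S\|_{X^*}\qquad(\ell\to\infty),\tag{4.2}$$
uniformly over paths in $\mathcal Y$.

**Scattering states as boundary sources.** Let $\mathcal K=\bigoplus_jL^2((V_j,\Lambda),g_j\,d\lambda)$, with scalar product $(\cdot,\cdot)$ antilinear in the first argument. We regard $u=(u_\xi)$ as $\mathcal K$-valued. For $z\in\mathcal K$ and $r\in X\otimes\mathcal K$, the product $(z,r)$ lies in $X$.

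Put $f_\xi=(hk_j(\lambda)/\pi)^{1/2}\delta_{a_j}$. For $0\le\beta\le1$, let $\psi^\beta_\xi$ be the outgoing solution of
$$(H(y_0)-\lambda-i\beta)\psi^\beta_\xi=f_\xi .$$
The imaginary part of the form gives $hk_j(\lambda)|\psi^\beta_\xi(a_j)|\le\|f_\xi\|$. Integrating the equation from $a_j$ then gives
$$\|\psi^\beta_\xi\|_{C(I)}\le C_h\,k_j(\lambda)^{-1/2}.\tag{4.3}$$
The right side belongs to $\mathcal K$. The bound also gives uniqueness, hence existence and continuity in $(\beta,y_0)$.

Add $(\pi hk_j)^{-1/2}\sin(k_j|x-a_j|/h)$ on lead $j$ to $\psi^0_\xi$. This cancels the source and gives $\psi_\xi$, up to an irrelevant phase. So we may take $\psi_\xi=\psi_\xi^0$ on $I$.

**Well-posedness.** By (4.3), $A(0)$ is a bounded continuous function of $y_0$. The intermediate value theorem, applied with $y_0=F(0,s)$, gives a self-consistent $y_0$.

For a given path, $u_\xi-e^{-i\lambda t}\psi_\xi$ has the source $(H(y)-H(y_0))e^{-i\lambda t}\psi_\xi$. By (4.2), $u$ is continuous and locally bounded in $X\otimes\mathcal K$, uniformly in the path. For two paths, the difference of the solutions has the source $(H(y)-H(y'))u[y']$. So for large $\ell$, the map $y\mapsto F(\cdot,A[y])$ is a contraction of $C([0,T];\mathcal Y)$ in the weighted norm of (4.2). This proves global existence and uniqueness.

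For $t\le0$ we set $y=y_0$ and $u_\xi=e^{-i\lambda t}\psi_\xi$. Then (2.1) holds on $\mathbb R$.

**Regularization.** For $\beta>0$, let $u^\beta_\xi$ solve
$$i\dot u^\beta_\xi=H(y(t))u^\beta_\xi-e^{-i(\lambda+i\beta)t}f_\xi,\tag{4.4}$$
with $u_\xi^\beta=e^{-i(\lambda+i\beta)t}\psi^\beta_\xi$ for $t\le0$. This is an $L^2$ solution that decays exponentially at $-\infty$. By (4.2) and (4.3), $u^\beta(t)\to u(t)$ on $I$ as $\beta\to0$, boundedly on each $(-\infty,T]$. The convergence holds in $X$ for each $\xi$, and in $X\otimes\mathcal K$.

**Decomposition.** We average the path in time, so that no derivative of $A$ is needed. Put
$$\bar y(t)=\int_{t-1}^ty\in\mathcal Y,\quad\phi(t)=\phi_{\bar y(t)},\quad z=\langle\phi,u\rangle\in\mathcal K,\quad r=u-z\phi,\quad p=\|z\|_{\mathcal K}^2 .$$
For continuous, compactly supported $\zeta$, the wave packet $\sum_j\int\zeta(\xi)u_\xi(t)\,d\lambda$ has norm $\|\zeta\|_2$. This follows from the normalization of the scattering states and unitarity. By duality, $\sum_j\int|z_\xi|^2d\lambda\le1$. Hence
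$$0\le p\le g_* .\tag{4.5}$$

Define
$$\hat E=\langle\phi,H(y)\phi\rangle,\qquad v=(H(y)-\hat E)\phi-i\dot\phi\in X^*.$$
We have $\langle\phi,v\rangle=\langle\phi,r\rangle=\langle\phi,f_\xi\rangle=0$. Projecting (4.4) therefore gives, with the superscripts $\beta$ omitted,
$$
\begin{aligned}
i\dot z&=\hat Ez+\langle v,r\rangle,\\
i\dot r&=(H(y)-iP_{\bar y})r-\phi\langle v,r\rangle+zv-e^{-i(\lambda+i\beta)t}f .
\end{aligned}\tag{4.6}
$$
The inserted term $-iP_{\bar y}r$ is zero. Apply (4.1) with $y_*=\bar y(t)$, and let $\beta\to0$. On $I$ we obtain $r=r_0+r_1$, where
$$
\begin{aligned}
r_{0,\xi}(t)&=e^{-i\lambda t}R_{\bar y(t)}(\lambda)f_\xi,\\
r_1(t)&=-i\int_0^\infty U_{\bar y(t)}(\tau)\,[B_tr+zv](t-\tau)\,d\tau,\\
B_t(t')&=H(y(t'))-iP_{\bar y(t')}-L_{\bar y(t)}-\phi(t')\langle v(t'),\cdot\rangle .
\end{aligned}\tag{4.7}
$$
The first equation of (4.6) also passes to the limit. So $p$ is $C^1$, and
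$$\dot p=2\operatorname{Im}\langle v,(z,r)\rangle.\tag{4.8}$$

## 5. The rate equation along slow paths

Put $\sigma(t)=\omega(y(t))+\varepsilon(t)$, so that $e^{-C/h}\le\sigma\le\eta^6$. Consider the hypothesis
$$|y(t-\tau)-y(t)|\le\eta^{-1}\sigma(t)\,\tau+\eta\sqrt{\sigma(t)}\qquad(t\le T,\ \tau\ge0).\tag{H$_T$}$$
The first term allows a slow drift. The second allows small oscillations of arbitrary frequency. Define
$$n(y,s)=\int\chi\,\|R_y(\lambda)f\|^2_{\mathcal K}\,dx-s\int(1-\chi)\phi_y^2\,dx .$$
By Lemmas 3 and 4 and the choice of $\delta$, both $n$ and its Lipschitz constant on $\mathcal Y\times[0,g_*]$ are $\tilde O(\delta)$.

**Proposition 7.** Assume (H$_T$). Then for $t\le T$, uniformly in $T$,
$$\dot p=-\sum_j\gamma_j(\bar y)\big(p-g_j(E(\bar y))\big)+\tilde O(\eta\sigma),\tag{5.1}$$
$$A=p+n(\bar y,p)+\tilde O(\eta^2\sqrt\sigma).\tag{5.2}$$

*Proof.* Fix $t\le T$. Write $\sigma=\sigma(t)$, and let $E,w,R,U$ refer to $\bar y(t)$. Norms of functions are taken in $X$ and norms of sources in $X^*$, tensored with $\mathcal K$ where appropriate. Define the nondecreasing functions
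$$D_0(\tau)=\min(1,\tau\sigma/\eta),\qquad D_1(\tau)=\min\big(1,\tau\sqrt{\sigma/\eta}\big),\qquad\mathcal E=\sqrt\sigma\,(\eta+D_1)+\delta D_0 .$$
Note that $D_0\le D_1$. Every kernel $G$ satisfying (3.9) obeys
$$\int_0^\infty\|G\|D_0\lesssim\sqrt{\sigma/\eta}\le\eta^{5/2},\qquad\int_0^\infty\|G\|\,\mathcal E\lesssim\eta\sqrt\sigma.\tag{5.3}$$

*Step 1: the coefficients.* By (H$_T$) and boundedness of $\mathcal Y$,
$$|y(t-\tau)-y(t)|+|\bar y(t-\tau)-y(t)|\le C(D_0(\tau)+\eta\sqrt\sigma).\tag{5.4}$$
If $D_0(\tau)\le h$, Lemma 3(b) and $|\dot\varepsilon|\le\varepsilon^2$ give $\sigma(t-\tau)\le C\sigma$. Otherwise $\sqrt{\sigma(t-\tau)}\le\delta\le\delta D_0(\tau)/h$. So in all cases
$$\sqrt{\sigma(t-\tau)}\lesssim\sqrt\sigma+\delta D_0(\tau).$$
At each time $t'\le T$, (H$_T$) gives $|y-\bar y|+|\dot{\bar y}|\le4\eta\sqrt{\sigma(t')}$. By Lemma 3(b), at that time
$$\|v-w_{\bar y}\|+|\hat E-E(\bar y)|\lesssim\eta\sqrt{\sigma(t')}.$$
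Also, $y\mapsto w_y$ has Lipschitz constant $\tilde O(\delta)$. Together these facts give
$$
\begin{aligned}
\|v(t-\tau)-w\|&\lesssim\eta\sqrt\sigma+\delta D_0(\tau),\qquad\|w\|\lesssim\sqrt\sigma,\\
\|B_t(t-\tau)\|+|\hat E(t-\tau)-E|&\lesssim\sqrt\sigma+D_0(\tau).
\end{aligned}\tag{5.5}
$$

*Step 2: the radiation.* We have $\|r_0\|\lesssim1$. By (4.5), (4.7), (5.3) and (5.5),
$$\|r_1(t)\|\lesssim\sqrt{\sigma/\eta}\,\Big(1+\sup_{(-\infty,T]}\|r\|\Big).$$
The supremum is finite by Section 4. Taking the supremum over $t\le T$ and absorbing gives
$$\|r(t)\|\lesssim1,\qquad\|r_1(t)\|\lesssim\sqrt{\sigma(t)/\eta}\qquad(t\le T).\tag{5.6}$$
By (4.6), the $\tau$-derivative of $e^{-iE\tau}z(t-\tau)$ is $\tilde O(\sqrt\sigma+D_0(\tau))$. Since $z$ is bounded, $\|z(t-\tau)-e^{iE\tau}z(t)\|\lesssim D_1(\tau)$. Thus
$$(zv)(t-\tau)=e^{iE\tau}z(t)w+\tilde O(\mathcal E(\tau)),$$
and (5.3) gives
$$r_1(t)=-z(t)R(E)w-i\int_0^\infty U(\tau)(B_tr)(t-\tau)\,d\tau+\tilde O(\eta\sqrt\sigma).\tag{5.7}$$

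The norm bound on the integral in (5.7) is too weak for (4.8). We need its correlation with $z(t)$, which we estimate by duality.

*Step 3: the backward solution.* For $\tau\ge0$, let
$$i\partial_\tau\tilde u=H(y(t-\tau))\tilde u,\qquad\tilde u(0)=\phi(t).$$
Decompose $\tilde u=\tilde z\,\phi(t-\tau)+\tilde r$ orthogonally. Then $|\tilde z|\le1$, $\tilde z(0)=1$ and $\tilde r(0)=0$. The pair $(\tilde z,\tilde r)$ satisfies (4.6) along the reversed path, with $f=0$ and with $v$ replaced by $\tilde v(\tau)=\overline{v(t-\tau)}$. Since $w$ is real, (5.5) holds for $\tilde v$ too. By the Volterra argument of Section 4, $\tilde r$ is continuous in $X$.

First apply (4.1) to $\tilde r(\tau)$ with $y_*=\bar y(t-\tau)$. By (5.4), used at time $t-\tau'$, the perturbation at $\tau'<\tau$ has norm $\tilde O\big(\delta+\min(1,\eta^5(\tau-\tau'))\big)$. Its integral against the kernel is $\tilde O(\eta^{5/2})$, so it can be absorbed as in Step 2. Hence
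$$\|\tilde r(\tau)\|\lesssim\sup_{[0,\tau]}\|\tilde v\|\lesssim\sqrt\sigma+\delta D_0(\tau)\lesssim\delta.\tag{5.8}$$
As in Step 2, it follows that $\tilde z\tilde v=e^{-iE\tau}w+\tilde O(\mathcal E)$.

Now apply (4.1) with $y_*=\bar y(t)$. By (5.5) and (5.8), the perturbation applied to $\tilde r$ is $\tilde O\big((\sqrt\sigma+D_0)(\sqrt\sigma+\delta D_0)\big)=\tilde O(\mathcal E)$. Since $\mathcal E$ is nondecreasing,
$$\tilde r(\tau)=\tilde r_0(\tau)+\tilde O(\mathcal E(\tau)),\qquad\tilde r_0(\tau):=-i\int_0^\tau U(\tau-\tau')e^{-iE\tau'}w\,d\tau'.\tag{5.9}$$

*Step 4: correlations.* The function $t'\mapsto\overline{\tilde u(t-t')}$ solves the homogeneous Schrödinger equation, has norm one, and equals $\phi(t)$ at $t'=t$. Pair it with (4.4) and integrate over $(-\infty,t]$. Since $\phi$ vanishes at $a_j$,
$$z^\beta_\xi(t)=i\Big(\frac{hk_j}\pi\Big)^{1/2}e^{-i(\lambda+i\beta)t}\int_0^\infty e^{i(\lambda+i\beta)\tau}\,\tilde r(\tau,a_j)\,d\tau .$$
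Take the $\mathcal K$-product with $r_0(t')$ and let $\beta\to0$. As $\tilde r$ is bounded and $G_{j,y}$ is integrable,
$$(z(t),r_0(t'))=-i\sum_j\int_0^\infty\overline{\tilde r(\tau,a_j)}\;G_{j,\bar y(t')}(\tau-t+t')\,d\tau.\tag{5.10}$$
By (5.8), this is $\tilde O(\delta)$ for every $t'\le t$. By (5.3) and (5.8), it is $\tilde O(\sqrt\sigma)$ for $t'=t$.

With (5.6) we get $\|(z(t),r(t'))\|\lesssim\eta^{5/2}$ for all $t'\le t$. The operators $U$ and $B_t$ do not act on $\xi$. So the $\mathcal K$-product of $z(t)$ with the integral in (5.7) is $\tilde O(\eta^{5/2}\sqrt{\sigma/\eta})=\tilde O(\eta^2\sqrt\sigma)$. At time $t$ we therefore have
$$(z,r)=(z,r_0)-p\,R(E)w+\tilde O(\eta\sqrt\sigma),\qquad\|(z,r)\|\lesssim\sqrt\sigma.\tag{5.11}$$

*Step 5: gain and loss.* By (4.8), (5.5), (5.11) and (3.11),
$$\dot p=2\operatorname{Im}\langle w,(z,r_0)\rangle-\gamma(\bar y)\,p+\tilde O(\eta\sigma).$$
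In (5.10) with $t'=t$, replace $\tilde r$ by $\tilde r_0$. By (5.9) and (5.3), this changes the first term by $\tilde O(\eta\sigma)$. The function $\tilde r_0$ is bounded, and for $\operatorname{Im}\zeta>0$
$$\int_0^\infty e^{i\zeta\tau}\tilde r_0(\tau)\,d\tau=\frac{-iR(\zeta)w}{\zeta-E}.$$
Put $q_j(\zeta)=(R(\zeta)w)(a_j)$. By symmetry of the kernel, $q_j(\lambda)=\langle w,R(\lambda)\delta_{a_j}\rangle$. After the replacement, the first term is thus
$$\lim_{\beta\downarrow0}\ \frac{2h}\pi\sum_j\operatorname{Im}\int g_j(\lambda)\operatorname{Re}k_j(\lambda)\,\frac{\overline{q_j(\lambda+i\beta)}\,q_j(\lambda)}{\lambda-E-i\beta}\,d\lambda .$$
By (3.6), $q_j$ is locally $\frac12$-Hölder. Replacing $q_j(\lambda+i\beta)$ by $q_j(\lambda)$ therefore costs $O_h(\sqrt\beta\,|\log\beta|)$. What remains is the Poisson integral of a continuous, compactly supported function. The limit is
$$2h\sum_jg_j(E)\operatorname{Re}k_j(E)\,|q_j(E)|^2 .$$
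By (3.10), this proves (5.1).

*Step 6: the charge.* Since $r\perp\phi$,
$$A=p\int\chi\phi^2\,dx+2\operatorname{Re}\int(\chi-1)\phi\,(z,r)\,dx+\int\chi\,\|r_0+r_1\|^2_{\mathcal K}\,dx .$$
The middle term is $\tilde O(\delta\sqrt\sigma)$ by (5.11). By (5.6) and the choice of $\delta$, dropping $r_1$ from the last term costs $\tilde O(\delta\sqrt{\sigma/\eta}+\sigma/\eta)$. Both errors are $\tilde O(\eta^2\sqrt\sigma)$. This proves (5.2). ∎

## 6. Proof of Theorem 1

Existence and uniqueness were proved in Section 4. We show that (H$_T$) holds for every $T$. It holds for $T=0$, because $y$ is constant on $(-\infty,0]$.

Assume (H$_T$). Fix $t\le T$ and write $\sigma=\sigma(t)$. By (5.1) and (3.8), $|\dot p(t')|\lesssim\sigma(t')$ for $t'\le T$. Then (A3), (5.2) and (5.4) give
$$|y(t-\tau)-y(t)|\lesssim\int_{t-\tau}^t\sigma(t')\,dt'+\delta\big(D_0(\tau)+\eta\sqrt\sigma\big)+\eta^2\big(\sqrt{\sigma(t-\tau)}+\sqrt\sigma\big).$$
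Put $\tau_*=4K\eta/\sigma$. As long as $\tau\le\tau_*$ and $\sigma(t')\le2\sigma$ on $[t-\tau,t]$, we obtain
$$|y(t-\tau)-y(t)|\lesssim\sigma\tau+\eta^2\sqrt\sigma\lesssim\eta.\tag{6.1}$$
Lemma 3(b) then gives $\omega(y(t-\tau))\le\frac32\omega(y(t))$ for small $h$. Also
$$\varepsilon(t-\tau)\le\frac{\varepsilon(t)}{1-\tau\varepsilon(t)}\le\tfrac32\varepsilon(t).$$
So $\sigma(t-\tau)\le\frac32\sigma$. By continuity, (6.1) holds for all $\tau\le\tau_*$.

Each term of (6.1) gains a factor $\eta$ over (H$_T$). Hence, for $h$ small independently of $T$, (H$_T$) holds for $\tau\le\tau_*$ with its right side halved. For $\tau>\tau_*$ the halved right side exceeds $2K\ge\operatorname{diam}\mathcal Y$, so the halved bound holds there too.

The functions $y$ and $\sigma>0$ are continuous. The halved bound at $t=T$ and the triangle inequality therefore give (H$_{T'}$) for some $T'>T$. The set of $T$ for which (H$_T$) holds is also closed. So (H$_T$) holds for all $T$, and Proposition 7 applies at all times.

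By (5.2), $|A-p|\lesssim\delta$. Hence $y(t)$, $\bar y(t)$ and $F(t,p(t))$ differ by $\tilde O(\delta)$. By (3.8), (A2) and Lemma 3(b), replacing $\bar y$ by $F(t,p)$ in (5.1) costs $\tilde O(\sqrt\delta\,\omega)$. The values of $\omega$ at these three points are comparable. This proves (2.2) and (2.3) with $\nu=\nu_0/2$.

Finally, apply (2.3) to the time-independent map $F(0,\cdot)$, with $\varepsilon=0$. Its solution is stationary and has the same $p(0)$. This gives the bound on $Q(0,p(0))$. ∎

## 7. Proof of Corollary 2, and hysteresis

Since $\omega+\varepsilon\le2\omega+\dot N$, Theorem 1 gives
$$|\dot p-Q(t,p)|\le e^{-\nu/h}(2\omega+\dot N).\tag{7.1}$$

(a) Under (O), $\omega\le C\gamma$. The difference $x=p-s$ satisfies $|x(0)|\le Ce^{-\nu/h}$ and $|\dot x+\gamma x|\le Ce^{-\nu/h}(\gamma+\dot N)$. Integrate and use (2.2).

(b) Both $p$ and $s$ stay in $[0,g_*+1]$. Under (O), Lemmas 3(b) and 5 show that $\log\gamma_j$ is $C/h$-Lipschitz in $y$. So on this interval $\gamma(F(t,s))\asymp\gamma(F(t,0))$, and $Q(t,\cdot)$ is $C\gamma(F(t,0))$-Lipschitz. Apply Gronwall's inequality to (7.1).

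(c) While $p\in[s_3,s_4]$, (7.1) gives $\dot p\le e^{-\nu/h}(\dot N-\omega_*)$. Thus, for $t\ge t_1$,
$$p(t)\le\max(p(t_1),s_3)+e^{-\nu/h}N(\infty)<s_4 .$$
For large $t$ we have $\dot N=0$. Then $p$ reaches $(-\infty,s_3]$ in finite time and stays there. The lower bound is symmetric. Now use (2.2). ∎

**Example.** Take $V\equiv8$, $V_1=V_2=0$, $\Lambda=6$, and a delta well with $c-a<b-c$. Let $g_2=0$. Let $0\le g_1\le1$ be a fixed function satisfying (A2), equal to $0$ on $(-\infty,\frac73]$ and to $1$ on $[\frac83,5]$. For a gate parameter $|\zeta(t)|\le1$, define a repulsive feedback by
$$8-\alpha^2/4=2+\zeta(t)+s,$$
with $s$ truncated to $[-\frac12,\frac32]$. On this range,
$$Q(t,s)=-\gamma\,\big(s-g_1(2+\zeta(t)+s)+O(e^{-1/(Ch)})\big).$$
Move $\zeta$ linearly from $-1$ to $0$, or from $1$ to $0$, at any exponentially small speed, and then keep it fixed.

By the last assertion of Theorem 1, $A(0)$ is exponentially close to $0$ in the first case and to $1$ in the second. Apply Corollary 2(c) with $[s_1,s_4]=[-\frac14,\frac14]$ and $[\frac34,\frac54]$, respectively. For all large $t$, the charge is exponentially close to $0$ in the first case and to $1$ in the second. The final external parameters are identical, so the Schrödinger dynamics remembers the drive forever.
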